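\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\newcommand{\per}{{\rm per}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Positive diagonals and transversals in symmetric polystochastic matrices and latin hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonnegative $d$-dimensional matrix of order $n$ is polystochastic if all its line sums are $1$, and it is symmetric if it is invariant under permutations of the $d$ coordinates. Taranenko conjectured that a polystochastic matrix has a positive permanent whenever $n$ is odd or $d$ is even.

We prove this conjecture for symmetric matrices of every order $n$ in all sufficiently large dimensions. The proof treats a symmetric matrix as a fractional tiling of a lattice by a simplex and studies the iterated sumsets of its support. For symmetric $(0,1)$-matrices, that is, for totally symmetric latin hypercubes, we find an explicit positive diagonal for all admissible $d \geq n$, and for all admissible $d$ if $n$ is a prime power.
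\end{abstract}

\section{Introduction}

A \textit{$d$-dimensional matrix of order $n$} is an array $A=(a_\alpha)$ of real numbers indexed by $\alpha\in\{1,\ldots,n\}^d$. It is \textit{polystochastic} if it is nonnegative and the entries of every line add up to $1$. A \textit{diagonal} is a set of $n$ indices, any two of which differ in every coordinate. The \textit{permanent} $\per A$ is the sum, over all diagonals, of the products of the entries on the diagonal.

Polystochastic $(0,1)$-matrices of dimension $d$ encode latin hypercubes of dimension $d-1$, and the permanent of such a matrix counts the transversals of the hypercube. Ryser~\cite{ryser} conjectured that latin squares of odd order have transversals, and Sun~\cite{sun} conjectured the same for all latin cubes. Both statements are special cases of the following one.

\begin{conjecture}[Wanless~\cite{wanless}] \label{wanconj}
A latin hypercube has a transversal unless its order and its dimension are both even.
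\end{conjecture}

By Birkhoff's theorem, doubly stochastic matrices have positive permanents. Taranenko proposed a common generalization of this fact and Conjecture~\ref{wanconj}.

\begin{conjecture}[Taranenko~\cite{tarsurvey}] \label{tarconj}
If $n$ is odd or $d$ is even, then every $d$-dimensional polystochastic matrix of order $n$, $d\geq 2$, has a positive permanent.
\end{conjecture}

The parity condition is necessary. Consider the $(0,1)$-matrix with $a_\alpha=1$ exactly when $\alpha_1+\cdots+\alpha_d\equiv 0 \pmod n$. The coordinates of the indices of a diagonal add up to $dn(n+1)/2$, so this matrix has zero permanent for even $n$ and odd $d$. Child and Wanless~\cite{childwanless} constructed many other examples with these parameters.

Conjecture~\ref{tarconj} was proved for $n\leq 3$ in~\cite{tarsurvey} and for $n=4$ by Perezhogin, Potapov, Taranenko, and Vladimirov~\cite{order4}. Conjecture~\ref{wanconj} is also known for $n=5$~\cite{order5}. For an arbitrary fixed order and growing dimension, transversals were studied in hypercubes obtained by iterating one binary quasigroup~\cite{tariter}. In the opposite regime, Montgomery~\cite{montgomery} proved that latin squares of large order $n$ have partial transversals with $n-1$ cells.

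In this paper we consider \textit{symmetric} matrices, whose entries do not change when the coordinates of an index are permuted. Symmetric polystochastic matrices appear, for instance, in~\cite{tarvertices}, and the matrix with zero permanent described above is one of them. Our main result settles Conjecture~\ref{tarconj} for this class in large dimensions, with no restriction on the order.

\begin{theorem} \label{mainthm}
For every $n$ there is $d_0=d_0(n)$ with the following property. If $d\geq d_0$, and $n$ is odd or $d$ is even, then every symmetric $d$-dimensional polystochastic matrix of order $n$ has a positive permanent.
\end{theorem}

Thus, for each order, the conjecture can fail for symmetric matrices in at most finitely many dimensions. We do not prove Conjecture~\ref{tarconj} for matrices without symmetry. For them, Theorem~\ref{mainthm} gives the following relaxation, in which symbols are counted in all coordinates together.

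\begin{corollary} \label{balanced}
Let $n$ and $d$ be as in Theorem~\ref{mainthm}, and let $A$ be an arbitrary $d$-dimensional polystochastic matrix of order $n$. Then there are indices $\alpha^1,\ldots,\alpha^n$ of positive entries of $A$, not necessarily distinct, such that each of the symbols $1,\ldots,n$ occurs exactly $d$ times among their $nd$ coordinates.
\end{corollary}

For $(0,1)$-matrices the bound on the dimension is explicit. A latin hypercube is called \textit{totally symmetric} if its $(0,1)$-matrix is symmetric.

\begin{theorem} \label{latinthm}
Let $L$ be a totally symmetric latin hypercube of order $n$ and dimension $m\geq 1$, where $n$ or $m$ is odd. Then $L$ has a transversal in each of the following cases:
\begin{itemize}
\item $m\geq n-1$;
\item $n$ is a prime power.
\end{itemize}
\end{theorem}

Theorem~\ref{latinthm} rests on the congruence behind the dilation lemma for tilings, due to Tijdeman~\cite{tijdeman} (see also Szegedy~\cite{szegedy}). This congruence is not available for real entries. To prove Theorem~\ref{mainthm}, we transfer the problem to a compact abelian group and apply theorems of Kneser~\cite{kneser53,kneser56} and Griesmer~\cite{griesmer} on small sumsets. Such a transfer is a known method for sumsets in countable groups; see Griesmer~\cite{griesmerdens} and Bj\"orklund and Fish~\cite{bjfish}. Since we must reach one prescribed element, we arrange the transfer so that it does not translate the sumset.

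\section{Main definitions and preliminaries}

Throughout the paper $n\geq 2$. Put $\mathcal{I}_n=\{1,\ldots,n\}$, let $e_1,\ldots,e_n$ be the standard basis of $\mathbb{Z}^n$, and let $\mathbf{1}=e_1+\cdots+e_n$. An integer $r$ is \textit{admissible} if $n$ is odd or $r$ is even.

A \textit{line} of a matrix is obtained by fixing all coordinates but one. A polystochastic $(0,1)$-matrix is called a \textit{multidimensional permutation}. An $m$-dimensional latin hypercube $L$ corresponds to the $(m+1)$-dimensional permutation that has ones at the indices $(\beta,L(\beta))$, $\beta\in\mathcal{I}_n^m$. The \textit{support} of a nonnegative function is the set of points where it is positive.

The \textit{type} of an index $\alpha\in\mathcal{I}_n^d$ is the vector $e_{\alpha_1}+\cdots+e_{\alpha_d}$. An entry of a symmetric matrix $A$ depends only on the type $c$ of its index, and we denote this entry by $F_A(c)$. A nonnegative symmetric matrix is polystochastic if and only if
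\begin{equation} \label{typeeq}
\sum_{i=1}^n F_A(c+e_i)=1
\end{equation}
for all nonnegative integer vectors $c$ with coordinate sum $d-1$.

\begin{lemma} \label{typelemma}
A nonnegative symmetric $d$-dimensional matrix $A$ has a positive permanent if and only if there are types $c^1,\ldots,c^n$ in the support of $F_A$ with $c^1+\cdots+c^n=d\mathbf{1}$.
\end{lemma}

\begin{proof}
The types of the indices of any diagonal add up to $d\mathbf{1}$. Conversely, the square matrix with rows $c^1,\ldots,c^n$ has nonnegative integer entries, and all its row and column sums equal $d$. By K\H{o}nig's theorem, it is the sum of the matrices of $d$ permutations $\pi_1,\ldots,\pi_d$. The indices $(\pi_1(i),\ldots,\pi_d(i))$, $i\in\mathcal{I}_n$, have types $c^i$ and form a diagonal.
\end{proof}

As $d$ grows, the set of types approaches a translate of the lattice
$$\Lambda=\{v\in\mathbb{Z}^n : v_1+\cdots+v_n=0\}.$$
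This lattice is generated by the vectors $t_i=e_i-e_n$, $i\in\mathcal{I}_n$. Note that $t_n=0$, and put
$$\sigma=t_1+\cdots+t_n=\mathbf{1}-ne_n.$$

We will work in $\Lambda$, in its finite quotients, and in a compact group containing $\Lambda$. The letters $t_i$ and $\sigma$ also denote the corresponding elements of these groups. A \textit{tiling function} on any of them is a function $f$ with values in $[0,1]$ such that
\begin{equation} \label{tileeq}
\sum_{i=1}^n f(z+t_i)=1
\end{equation}
for all $z$. On an infinite compact group, we ask that $f$ be measurable and that~\eqref{tileeq} hold almost everywhere. The mean value of a tiling function on a finite or compact group is $1/n$.

Tiling functions on $\Lambda$ can be far from periodic, as the next example shows.

\medskip
\textbf{Example 1.} Let $\zeta_1,\ldots,\zeta_n$ be complex numbers of modulus $1$ with zero sum. Then
$$F(c)=\frac{1}{n}\left(1+{\rm Re}\,\zeta_1^{c_1}\cdots\zeta_n^{c_n}\right)$$
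satisfies~\eqref{typeeq} on the whole of $\mathbb{Z}^n$. For $n\geq 4$, the ratios $\zeta_i/\zeta_j$ need not be roots of unity.

Now let $n=4$ and let $\lambda:\mathbb{Z}\rightarrow\{0,1\}$ be arbitrary. Put $F(c)=1$ if $c_3+c_4$ is even and $c_2+c_4\equiv\lambda(c_3+c_4)\pmod 2$, and put $F(c)=0$ otherwise. This function also satisfies~\eqref{typeeq}. Both constructions give symmetric polystochastic matrices of every dimension, as well as tiling functions on $\Lambda$.

\subsection{Small sumsets in abelian groups}

For subsets $X,Y$ of an abelian group, let $X+Y=\{x+y : x\in X,\ y\in Y\}$. We write $mX$ for the sum of $m$ copies of $X$ and $q\cdot X$ for the set $\{qx : x\in X\}$. The \textit{stabilizer} of $X$ is the subgroup of all $z$ with $X+z=X$.

\begin{theorem}[Kneser~\cite{kneser53,kneser56}] \label{kneserfin}
Let $X_1,\ldots,X_n$ be nonempty subsets of a finite abelian group. If $X_1+\cdots+X_n$ has trivial stabilizer, then
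$$|X_1+\cdots+X_n|\geq |X_1|+\cdots+|X_n|-(n-1).$$
\end{theorem}

In the next two theorems, $G$ is a compact abelian group with Haar probability measure $\mu$ and inner measure $\mu_*$, and $X,Y\subseteq G$ are measurable sets of positive measure. A subset of $G$ is \textit{periodic} if it is a union of cosets of an open subgroup. It is \textit{essentially periodic} if it differs from a periodic set by a null set.

\begin{theorem}[Kneser~\cite{kneser56}] \label{knesercomp}
If $\mu_*(X+Y)<\mu(X)+\mu(Y)$, then $X+Y$ is periodic.
\end{theorem}

The case of equality was classified by Griesmer. We state only the part of each alternative that we use.

\begin{theorem}[Griesmer~\cite{griesmer}] \label{griesthm}
If $\mu_*(X+Y)=\mu(X)+\mu(Y)$, then at least one of the following holds.
\begin{enumerate}
\item The sets $X$ and $Y$ are essentially periodic.
\item There are measurable sets $X'\supseteq X$ and $Y'\supseteq Y$ such that $\mu_*(X'+Y')=\mu_*(X+Y)$ and $\mu(X')+\mu(Y')>\mu(X)+\mu(Y)$.
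\item There are an open subgroup $H$, a continuous surjective homomorphism $\chi:H\rightarrow\mathbb{R}/\mathbb{Z}$, and an arc $I\subseteq\mathbb{R}/\mathbb{Z}$ such that $X$ differs from a translate of $\chi^{-1}(I)$ by a null set.
\item There is an open subgroup $H$ such that, up to a null set, one of the sets $X,Y$ is the union of at least one whole coset of $H$ and a subset of one further coset.
\end{enumerate}
\end{theorem}

\section{Sumsets of supports of tiling functions}

This section is devoted to the following lattice form of Theorem~\ref{mainthm}.

\begin{theorem} \label{latticethm}
Let $n\geq 4$, and let $S$ be the support of a tiling function on $\Lambda$. Then $r\sigma\in nS$ for every admissible integer $r$.
\end{theorem}

We first treat multidimensional permutations, then tiling functions on finite groups, and finally reduce the general case to the finite one.

\subsection{Diagonals in symmetric permutations}

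The next lemma is a matrix version of the dilation lemma from~\cite{tijdeman}. For $p=2$ and $d=3$, it is the classical fact that the main diagonal of a symmetric latin square of odd order is a transversal.

\begin{lemma} \label{identify}
Let $p<d$ be a prime not dividing $n$, and let $A$ be a $d$-dimensional permutation that is symmetric in its first $p$ coordinates. Then the matrix $B$ with entries $b_{i,\beta}=a_{i,\ldots,i,\beta}$, where $i\in\mathcal{I}_n$ and $\beta\in\mathcal{I}_n^{d-p}$, is a multidimensional permutation.
\end{lemma}

\begin{proof}
A line of $B$ along a coordinate of $\beta$ is a line of $A$. So we need only show that the integer $N(\beta)=\sum_i b_{i,\beta}$ equals $1$ for every $\beta$.

Exactly $n^{p-1}$ tuples $\gamma\in\mathcal{I}_n^p$ satisfy $a_{\gamma,\beta}=1$. The cyclic shift permutes these tuples, and the orbit of a nonconstant tuple has size $p$. Hence $N(\beta)\equiv n^{p-1}\not\equiv 0\pmod p$, and so $N(\beta)\geq 1$. When one coordinate of $\beta$ runs over $\mathcal{I}_n$, the $n$ values of $N$ add up to $n$. Therefore each of them equals $1$.
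\end{proof}

\begin{proposition} \label{twoblocks}
Let $q$ and $q'$ be positive integers coprime to $n$, and let $A$ be a symmetric $(q+q')$-dimensional permutation. Then the square matrix with entries $F_A(qe_i+q'e_j)$, $i,j\in\mathcal{I}_n$, is a permutation matrix. In particular, $\per A>0$.
\end{proposition}

\begin{proof}
If a prime $p$ divides $q$, split the first $q$ coordinates into groups of size $p$ and apply Lemma~\ref{identify} to each group in turn. The result is a multidimensional permutation that is symmetric in the $q/p$ new coordinates and, separately, in the last $q'$ coordinates. Repeating this step, we merge the first $q$ coordinates into one, and then do the same with the last $q'$ coordinates. We arrive at the required square matrix.

If $\pi$ is the corresponding permutation, then the indices consisting of $q$ symbols $i$ followed by $q'$ symbols $\pi(i)$ form a diagonal of ones in $A$.
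\end{proof}

The parity condition enters through the following observation.

\begin{lemma} \label{twounits}
If $r$ is admissible, then there is $q\in\{1,\ldots,n-1\}$ such that $q$ and $r-q$ are both coprime to $n$.
\end{lemma}

\begin{proof}
For every prime $p$ dividing $n$, some residue modulo $p$ differs from both $0$ and $r$. For $p=2$, this is because $r$ is even. Now apply the Chinese remainder theorem.
\end{proof}

\subsection{Tiling functions on finite groups}

On a finite group, the only obstruction to the sumsets we need comes from a cyclic group of order $n$.

\begin{proposition} \label{finiteprop}
Let $n\geq 3$, let $r$ be admissible, and let $f,g$ be tiling functions with supports $X,Y$ on a finite quotient $K$ of $\Lambda$. Suppose that the set
$$W=X+Y+(n-2)(X\cup Y)$$
has trivial stabilizer and does not contain $r\sigma$. Then $f$ and $g$ are the indicator functions of single elements $x$ and $y$, the group $K$ is cyclic of order $n$ with generator $y-x$, the elements $t_1,\ldots,t_n$ of $K$ are distinct, and $r\sigma=0$ in $K$.
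\end{proposition}

\begin{proof}
Put $k=\lceil |K|/n\rceil$. Each of $f$ and $g$ is bounded by $1$ and has total sum $|K|/n$, so $|X|,|Y|\geq k$. Since $|W|\leq |K|-1\leq nk-1$, Theorem~\ref{kneserfin} gives
$$(|X|-k)+(|Y|-k)+(n-2)(|X\cup Y|-k)\leq n-2.$$
So $|X\cup Y|$ equals $k$ or $k+1$, and in both cases
$$|X|=|Y|=k, \qquad |X\setminus Y|\leq 1.$$

Assume first that $k\geq 2$. We have
$$\sum_{x\in X}(1-f(x))=k-|K|/n<1,$$
so $f(x)+f(x')>1$ for any distinct $x,x'\in X$. Take $x\in X$ and $i\in\mathcal{I}_n$, and consider~\eqref{tileeq} at $z=x-t_i$. No element of $X$ other than $x$ can appear in this sum. Hence $f(x)=1/m_i$, where $m_i$ is the number of $j$ with $t_j=t_i$ in $K$. Applying this to two distinct elements of $X$, we get $2/m_i>1$, that is, $m_i=1$. Thus $f$ is the indicator function of $X$, and $|K|=nk$.

Every unit modulo $n$ lifts to a unit modulo $nk$. So, by Lemma~\ref{twounits}, there are positive integers $q,q'$ coprime to $|K|$ with $q+q'\equiv r\pmod n$. Put
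$$z_0=\frac{r-q-q'}{n}\,\sigma,\qquad N=\{z\in K : nz=0\},\qquad T=\{t_1,\ldots,t_n\}\subseteq K.$$
For $z\in N$, the matrix with entries $f(z_0+z+t_{\alpha_1}+\cdots+t_{\alpha_{q+q'}})$ is a symmetric multidimensional permutation. By Proposition~\ref{twoblocks}, there is a permutation $\pi$ such that all the elements
$$x_i=z_0+z+qt_i+q't_{\pi(i)},\qquad i\in\mathcal{I}_n,$$
belong to $X$. Their sum is $nz_0+(q+q')\sigma=r\sigma$. As $r\sigma\notin W$, none of them belongs to $Y$. So $X\setminus Y$ consists of one element $s$, and $x_i=s$ for all $i$. It follows that
$$z+q\cdot T=s-z_0-q'\cdot T.$$

The right-hand side does not depend on $z\in N$, so $q\cdot T$ is a union of cosets of $N$. This set contains $0$ and has $n$ elements. Also $|N|\geq n$, because an abelian group of order $nk$ has a subgroup of order $n$. Therefore $q\cdot T=N$. But $q\cdot T$ generates $K$, since $T$ does and $q$ is coprime to $|K|$. We obtain $|K|=n$, which contradicts $k\geq 2$.

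So $k=1$, say $X=\{x\}$ and $Y=\{y\}$. Equation~\eqref{tileeq} now says that every element of $K$ occurs exactly $1/f(x)$ times among $t_1,\ldots,t_n$. In particular, $|K|$ divides $n$, and $\sigma$ is a multiple of the sum of all elements of $K$. Hence $2\sigma=0$, and $\sigma=0$ if $n$ is odd. Since $r$ is admissible, $r\sigma=0$.

Because $nx=0$, we have $W=\{j(y-x) : 1\leq j\leq n-1\}$. This set does not contain $0$, so the order of $y-x$ is at least $n$. Thus $K$ is cyclic of order $n$ with generator $y-x$, the elements $t_i$ are distinct, and $f(x)=g(y)=1$.
\end{proof}

\subsection{Tiling functions on the Bohr compactification}

Let $G$ be the Bohr compactification of $\Lambda$, and let $\mu$ be its Haar probability measure. Recall that $G$ is a compact abelian group containing $\Lambda$ as a dense subgroup, and that every character of $\Lambda$ extends to a continuous character of $G$.

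For tiling functions $f$ and $g$ on $G$, define the convolutions
$$h_2=f*g,\qquad h_{m+1}=h_m*(f+g)\quad (m\geq 2).$$
They are nonnegative and continuous, so the sets $U_m=\{z\in G : h_m(z)>0\}$ are open.

\begin{proposition} \label{transfer}
Let $F$ be a tiling function on $\Lambda$ with support $S$. Then there are tiling functions $f,g$ on $G$ such that $\Lambda\cap U_m\subseteq mS$ for all $m\geq 3$.
\end{proposition}

\begin{proof}
The lattice $\Lambda$ acts on the compact space $[0,1]^\Lambda\times[0,1]^\Lambda\times G$ by the homeomorphisms
$$\tau_v(P,Q,z)=\bigl(P(\,\cdot+v),\ Q(\,\cdot-v),\ z+v\bigr).$$
Let $\Omega$ be the closure of the orbit of $(F,F,0)$. For every point $(P,Q,z)\in\Omega$, both $P$ and $Q$ are tiling functions. Choose an ergodic invariant Radon probability measure $\nu$ on $\Omega$. Its projection to $G$ is invariant under a dense subgroup, and so it equals $\mu$. We regard $L^2(G,\mu)$ as an invariant subspace of $L^2(\Omega,\nu)$ and denote its orthogonal complement by $L_0$.

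The space $L_0$ contains no nonzero eigenfunctions of the action. Indeed, if $\psi\circ\tau_v=\chi(v)\psi$ for a character $\chi$, then $\psi\cdot\overline{\chi(z)}$ is invariant and hence constant. So $\psi\in L^2(G,\mu)$.

Define $f,g:G\rightarrow[0,1]$ so that $f(z)$ and $g(-z)$ are the conditional expectations of $P(0)$ and $Q(0)$ given $z$. By the invariance of $\nu$, for $y\in\Lambda$ the conditional expectations of $P(y)$ and $Q(y)$ are $f(y+z)$ and $g(y-z)$. Since $\sum_i P(t_i)=\sum_i Q(t_i)=1$, both $f$ and $g$ are tiling functions.

Let $B_N$ be the set of integer combinations of $t_1,\ldots,t_{n-1}$ with coefficients between $-N$ and $N$. Call a bounded function on $\Lambda$ \textit{negligible} if the average of its absolute value over $v+B_N$ tends to $0$ as $N\rightarrow\infty$, uniformly in $v\in\Lambda$. We prove by induction on $m\geq 2$ that
\begin{equation} \label{negl}
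\mbox{the product of $h_m$ and the indicator of $\Lambda\setminus mS$ is negligible.}
\end{equation}

For $m=2$, consider the functions $\xi=P(0)-f(z)$ and $\eta=Q(0)-g(-z)$ from $L_0$. For every $y\in\Lambda$,
$$\int_\Omega P(y)Q(0)\,d\nu=h_2(y)+w(y),\qquad\mbox{where } w(y)=\int_\Omega(\xi\circ\tau_y)\,\eta\,d\nu.$$
As $L_0$ has no eigenfunctions, the spectral theorem shows that $w$ is the Fourier transform of a complex measure without atoms. By Wiener's lemma, $w$ is negligible. At the point $\tau_v(F,F,0)$, the continuous function $P(y)Q(0)$ takes the value $F(y+v)F(-v)$. So if $y\notin 2S$, this function vanishes on $\Omega$ and $h_2(y)=-w(y)$. This proves~\eqref{negl} for $m=2$.

Now assume~\eqref{negl} for some $m$, and take $y\in\Lambda\setminus(m+1)S$. If $F(v)>0$, then $y-v\notin mS$. Hence the function $v\mapsto F(v)h_m(y-v)$ is negligible. Consider the continuous function
$$\Psi(P,Q,z)=P(0)h_m(y-z)+Q(0)h_m(y+z).$$
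Its value at $\tau_v(F,F,0)$ is $F(v)h_m(y-v)+F(-v)h_m(y+v)$, which is a negligible function of $v$. So the averages of $\Psi\circ\tau_v$ over $v\in B_N$ tend to $0$ uniformly on the orbit of $(F,F,0)$, and therefore uniformly on $\Omega$. Since $\nu$ is invariant,
$$0=\int_\Omega\Psi\,d\nu=(h_m*f)(y)+(h_m*g)(y)=h_{m+1}(y).$$
Thus $h_{m+1}$ vanishes at every point of $\Lambda\setminus(m+1)S$. This gives both~\eqref{negl} for $m+1$ and the inclusion $\Lambda\cap U_{m+1}\subseteq(m+1)S$.
\end{proof}

A standard argument with density points represents the sets $U_m$ as sumsets.

\begin{lemma} \label{densitypoints}
Let $f,g$ be tiling functions on $G$. By deleting null sets from their supports, one can obtain measurable sets $X,Y$ such that
$$U_2=X+Y\qquad\mbox{and}\qquad U_{m+1}=U_m+(X\cup Y)\quad\mbox{for all } m\geq 2.$$
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be the supports of $f$ and $g$. Translation is continuous in $L^1(G,\mu)$. So there are symmetric open neighbourhoods $V_j$ of zero such that the density $\mu(E\cap(z+V_j))/\mu(V_j)$, as a function of $z$, is within $2^{-j}$ of the indicator of $E$ in $L^1$, and the same holds for $E'$. These densities converge to the indicators almost everywhere.

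Let $X$ be the set of points of $E$ at which the density of $E$ tends to $1$ and all of whose neighbourhoods meet $E$ in positive measure. Define $Y\subseteq E'$ in the same way. Then $E\setminus X$ and $E'\setminus Y$ are null sets. The inclusions $U_2\subseteq X+Y$ and $U_{m+1}\subseteq U_m+(X\cup Y)$ follow from the definition of convolution.

If $x\in X$ and $y\in Y$, then for large $j$ the set of $v\in V_j$ with $x+v\in E$ and $y-v\in E'$ has positive measure. Hence $h_2(x+y)>0$. If $u\in U_m$ and $x\in X\cup Y$, then the neighbourhood $x+u-U_m$ of $x$ meets $E\cup E'$ in positive measure. Hence $h_{m+1}(u+x)>0$.
\end{proof}

\begin{proposition} \label{periodicprop}
If $n\geq 3$, then for any tiling functions $f,g$ on $G$ the set $U_n$ is periodic.
\end{proposition}

\begin{proof}
If the support of one of two nonnegative bounded functions is essentially periodic, then the support of their convolution is periodic. So we are done if, in the notation of Lemma~\ref{densitypoints}, one of the sets $X,U_2,\ldots,U_{n-1}$ is essentially periodic. By Theorem~\ref{knesercomp}, we may therefore assume that
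$$\mu(U_2)\geq\mu(X)+\mu(Y),\qquad \mu(U_{m+1})\geq\mu(U_m)+\mu(X\cup Y)\quad(2\leq m<n).$$
The functions $f,g$ are bounded by $1$ and have mean $1/n$, so $\mu(X),\mu(Y)\geq 1/n$. Consequently,
$$1\geq\mu(U_n)\geq\mu(X)+\mu(Y)+(n-2)\mu(X\cup Y)\geq 1,$$
and all these inequalities are equalities. Thus $\mu(X)=\mu(Y)=\mu(X\cup Y)=1/n$, and both $f$ and $g$ coincide almost everywhere with the indicator of $X$. In particular, the sets $X-t_i$ partition $G$ up to null sets. Moreover, $\mu(X+Y)=\mu(X)+\mu(Y)$, so one of the alternatives of Theorem~\ref{griesthm} holds.

1. The set $X$ is essentially periodic, and we are done.

2. By Theorem~\ref{knesercomp}, the set $X'+Y'$ is periodic. It contains $U_2$ and has the same measure, so $U_2$ is essentially periodic.

3. Up to a null set, $X$ lies in one coset of $H$. Then $U_n$ also lies in one coset, and $\mu(U_n)=1$ forces $H=G$. The arcs $I-\chi(t_i)$ have length $1/n$ and partition the circle up to null sets. Since $t_n=0$, all the values $\chi(t_i)$ are multiples of $1/n$. So $\chi(\Lambda)$ is finite. This is impossible, because $\Lambda$ is dense and $\chi$ is surjective.

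4. Up to a null set, $X$ consists of at least one whole coset of $H$ and a subset of one further coset $C$. The translates $X-t_i$ are disjoint up to null sets, so the elements $t_i$ are distinct modulo $H$. Hence, for $i\neq n$, the set $X-t_i$ meets $C$ in measure $0$ or $\mu(C)$. By~\eqref{tileeq}, the same is true for $X-t_n=X$. So $X$ is essentially periodic.
\end{proof}

We now combine these results.

\begin{proof}[Proof of Theorem~\ref{latticethm}]
Let $F$ be a tiling function with support $S$, and suppose that $r\sigma\notin nS$. Take $f$ and $g$ from Proposition~\ref{transfer}. Then $r\sigma\notin U_n$. By Proposition~\ref{periodicprop}, the stabilizer $H$ of $U_n$ is open. Let $\varphi$ be the projection of $G$ onto the finite group $K=G/H$. Since $\Lambda$ is dense, $\varphi(\Lambda)=K$.

Averaging $f$ and $g$ over the cosets of $H$ gives tiling functions on $K$. Let $X,Y\subseteq K$ be their supports. Averaging commutes with convolution, so
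$$\varphi(U_n)=X+Y+(n-2)(X\cup Y).$$
By the choice of $H$, this set has trivial stabilizer and does not contain $\varphi(r\sigma)$. Proposition~\ref{finiteprop} shows that $f$ and $g$ are, almost everywhere, the indicators of two cosets $\varphi^{-1}(x)$ and $\varphi^{-1}(x+\delta)$. Here $\delta$ generates $K$, $|K|=n$, the elements $\varphi(t_i)$ are distinct, and $\varphi(r\sigma)=0$. In particular,
$$U_{n-1}=\varphi^{-1}\bigl(\{(n-1)x+j\delta : 1\leq j\leq n-2\}\bigr).$$

Suppose that some $v\in S$ has $\varphi(v)=x+i\delta$ with $2\leq i\leq n-1$. Then $\varphi(r\sigma-v)=(n-1)x+(n-i)\delta$, so $r\sigma-v\in U_{n-1}$. As $n-1\geq 3$, Proposition~\ref{transfer} gives $r\sigma-v\in(n-1)S$, contrary to our assumption. Therefore $\varphi(S)\subseteq\{x,x+\delta\}$.

Renumber $t_1,\ldots,t_{n-1}$ so that $\varphi(t_i)=i\delta$, and put $w_i=t_{i+1}-t_i$, with subscripts taken modulo $n$. If $v\in\Lambda$ and $\varphi(v)=x$, then equation~\eqref{tileeq} at the point $v-t_i$ reduces to
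\begin{equation} \label{twoterms}
F(v)+F(v+w_i)=1.
\end{equation}
Applying~\eqref{twoterms} also to the point $v+w_i-w_j$ and the vector $w_j$, we get $F(v+w_i-w_j)=F(v)$ for all $i,j$.

The differences $w_i-w_j$ generate $\Lambda\cap H$. Indeed, every vector of $\Lambda$ has the form $\sum_i m_iw_i$ with integer $m_i$, and it lies in $H$ exactly when $n$ divides $\sum_i m_i$. Since $\sum_i w_i=0$, in this case the coefficients can be chosen with zero sum.

So $F$ is constant on $\Lambda\cap\varphi^{-1}(x)$. By~\eqref{twoterms}, it is also constant on $\Lambda\cap\varphi^{-1}(x+\delta)$, and the two constants add up to $1$. Hence $S$ contains a whole coset of $\Lambda\cap H$. As $|K|=n$, the set $nS$ contains $\Lambda\cap H$, and so it contains $r\sigma$. This contradiction proves the theorem.
\end{proof}

\section{Proofs of the main results}

Theorem~\ref{mainthm} follows from its lattice form by compactness.

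\begin{proof}[Proof of Theorem~\ref{mainthm}]
For $n\leq 3$, Conjecture~\ref{tarconj} holds for all polystochastic matrices~\cite{tarsurvey}, so let $n\geq 4$. Suppose that for infinitely many admissible $d$ there is a symmetric $d$-dimensional polystochastic matrix $A_d$ with zero permanent. We may assume that all these $d$ have the same remainder $r$ modulo $n$. Then $r$ is admissible. Write $d=m_dn+r$, and for $v\in\Lambda$ put
$$F_d(v)=F_{A_d}(m_d\mathbf{1}+re_n+v)$$
if the argument on the right is nonnegative, and $F_d(v)=0$ otherwise.

Passing to a subsequence, we may assume that the functions $F_d$ converge pointwise to some $F:\Lambda\rightarrow[0,1]$. For a fixed $z\in\Lambda$ and all large $d$, the vector $m_d\mathbf{1}+(r-1)e_n+z$ is nonnegative and has coordinate sum $d-1$. So~\eqref{typeeq} gives $\sum_i F_d(z+t_i)=1$, and $F$ is a tiling function.

By Theorem~\ref{latticethm}, there are $v^1,\ldots,v^n$ in the support of $F$ with sum $r\sigma$. For large $d$ in our subsequence, all the values $F_d(v^i)$ are positive. Thus the types $c^i=m_d\mathbf{1}+re_n+v^i$ lie in the support of $F_{A_d}$, and
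$$c^1+\cdots+c^n=nm_d\mathbf{1}+rne_n+r(\mathbf{1}-ne_n)=d\mathbf{1}.$$
By Lemma~\ref{typelemma}, $\per A_d>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{balanced}]
Let $B$ be the average of the $d!$ matrices obtained from $A$ by permuting the coordinates. It is symmetric and polystochastic. A type lies in the support of $F_B$ exactly when $A$ has a positive entry at an index of this type. The claim follows by applying Theorem~\ref{mainthm} and Lemma~\ref{typelemma} to $B$.
\end{proof}

It remains to prove the statement on latin hypercubes.

\begin{proof}[Proof of Theorem~\ref{latinthm}]
The hypercube $L$ corresponds to a symmetric permutation of admissible dimension $d=m+1$. By Proposition~\ref{twoblocks}, it is enough to write $d$ as a sum of two positive integers coprime to $n$.

If $d\geq n$, this is possible by Lemma~\ref{twounits}. Let $n$ be a power of a prime $p$. If $p$ does not divide $d-1$, take $d=1+(d-1)$. Otherwise $p$ is odd, because $d$ is admissible, and $d\geq p+1$. In this case take $d=2+(d-2)$.
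\end{proof}

\section{Concluding remarks}

Our proof gives no estimate for $d_0(n)$. However, the statement of Theorem~\ref{mainthm} for a dimension $d$ implies the same statement for $d+n$: for a matrix $A$ of dimension $d+n$, apply Lemma~\ref{typelemma} to the function $c\mapsto F_A(c+\mathbf{1})$. So an explicit bound for a given order would follow from verifying one dimension in each admissible residue class. By Theorem~\ref{latinthm}, one can take $d_0(n)=n$ for $(0,1)$-matrices, and we do not know whether this value suffices for real entries.

Symmetry is essential for our method, since it allows a diagonal to be recovered from the types of its indices. For general matrices the argument yields only Corollary~\ref{balanced}, and Conjectures~\ref{wanconj} and~\ref{tarconj} remain open. A natural next case is that of matrices symmetric in all coordinates but one, which includes the Cayley tables of commutative multiary quasigroups. It leads to sums of the supports of $n$ different tiling functions.

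\end{document}
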